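\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Sharp decay of a Weyl tensor in $L^p$]{A short proof of the sharp curvature decay for Einstein manifolds with Weyl tensor in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^n,g)$, $n\ge6$, be a complete manifold with $\Ric=-(n-1)g$ which has an essential set and whose Weyl tensor $W$ lies in $L^p$ for some $1<p<\frac{n-1}{2}$. We give a short proof that $|W|\le Ce^{-(n-1)\rho}$, where $\rho$ is the distance to the essential set. For $n\ge7$ this is the theorem of Gicquaud, Ji and Shi with its exponent corrected: we show that their stated rate $e^{-(n+1)\rho}$ is false and that $n-1$ is optimal. The proof consists of a first-order differential inequality in one variable and a comparison with an explicit barrier.
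\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral bound on the curvature of an Einstein manifold often determines its geometry at infinity. For Ricci flat metrics with Euclidean volume growth, a result of this kind is due to Bando, Kasue and Nakajima \cite{BKN}. Gicquaud, Ji and Shi \cite{GJS} took up the question for a negative Einstein constant. They exclude cusps by means of the following notion.

\begin{defn}
Let $(X^n,g)$ be a complete, connected, noncompact Riemannian manifold. An \emph{essential set} is a nonempty compact domain $\D\subset X$ such that
\begin{enumerate}
\item $\partial\D$ is smooth and has positive definite second fundamental form for the outward normal,
\item every geodesic segment with both endpoints in $\D$ is contained in $\D$,
\item all sectional curvatures on $X\setminus\D$ are negative.
\end{enumerate}
\end{defn}

Put $\rho=d_g(\D,\cdot)$. Bahuaud and Marsh \cite[\S2]{BM} proved that the outward normal exponential map is a diffeomorphism from $[0,\infty)\times\partial\D$ onto $\overline{X\setminus\D}$. In particular, $\rho$ is smooth outside $\D$. Let $\mathbf K$ be the curvature tensor of constant curvature $-1$ built from $g$. If $\Ric=-(n-1)g$, then $\Rm-\mathbf K$ is the Weyl tensor $W$.

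\begin{thm}\label{main}
Let $(X^n,g)$, $n\ge6$, be a complete noncompact manifold with $\Ric=-(n-1)g$ and with an essential set $\D$. If $W\in L^p(X,g)$ for some $p\in\left(1,\frac{n-1}{2}\right)$, then there is a constant $C$ with
\begin{equation}\label{decay}
|\Rm-\mathbf K|\le Ce^{-(n-1)\rho}.
\end{equation}
For each such $n$ and $p$, the exponent $n-1$ is the largest possible.
\end{thm}

The main theorem of \cite{GJS} (Theorem 1.2; we refer throughout to the arXiv version) has the same hypotheses with $n\ge7$, and asserts \eqref{decay} with $n+1$ in place of $n-1$. \emph{With that exponent the statement is false.} The well-known toral black hole metric satisfies all the hypotheses, and its Weyl tensor is of exact order $e^{-(n-1)\rho}$; see Proposition \ref{example}. Thus Theorem \ref{main} is their theorem with the best rate that is true. It covers their whole range of $n$ and $p$, adds the dimension $n=6$, and still implies their rigidity theorem for hyperbolic space.

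The argument of \cite{GJS} starts from a spectral estimate for the Hodge Laplacian on tensor-valued forms. This leads to weighted $L^2$ bounds and, through a refined Kato inequality and a maximum principle, to a first pointwise bound. The final rate is then sought by compactifying $X$ with \cite{HQS}, showing that the boundary is conformally flat, and applying the regularity theorem of \cite{CDLS} and the Fefferman--Graham expansion. Our proof needs no spectral estimate, compactification, boundary regularity or expansion. It has two steps.

First, we split $|W|^2=P+N$ into the parts tangential and normal to the level sets of $\rho$. The Bianchi identity gives
\[
\frac{d}{dt}\int_{\{\rho=t\}}(P-N)=\int_{\{\rho=t\}}\big[(n-5)P+(n-3)N+o(1)|W|^2\big].
\]
If the integral of $P-N$ is positive for one large $t$, it grows too fast for $W$ to be in $L^p$. So it is nonpositive, and the same identity then forces exponential decay of $W$ in $L^2$.

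Second, $u=|W|^{\frac{n-3}{n-1}}$ is a subsolution of a scalar equation whose radial solutions behave like $e^{-2\rho}$ and $e^{-(n-3)\rho}$. The first step allows us to compare $u$ with the faster of these, which is exactly \eqref{decay}.

Several ideas are borrowed. The plan of proving an $L^2$ bound before a pointwise one, the use of H\"older's inequality to exploit $p<\frac{n-1}{2}$, and the preliminary Lemmas \ref{bounded} and \ref{local} follow \cite{GJS}; we prove these lemmas in full. The identity above is an instance of the stress-energy identity, used by Price \cite{Pr} for Yang--Mills fields and by Donnelly and Xavier \cite{DX} for forms in negative curvature. Dong and Lin \cite{DL} use it outside a compact set, and Dong, Lin and Wei \cite{DLW} point out that it applies to the Weyl tensor of an Einstein metric. These two papers derive growth estimates and vanishing theorems, whereas we also use the opposite sign of the boundary term to obtain decay. The passage to a fractional power of $|W|$ comes from \cite{BKN}.

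Section \ref{secBasic} contains the preliminaries and the first step, and Section \ref{secPointwise} the second step. Section \ref{secApp} treats the optimality of the exponent and rigidity.

\section{Basic estimates}\label{secBasic}

The goal of this section is the integral decay in Proposition \ref{integral}. Here and in Section \ref{secPointwise}, $(X,g)$ satisfies the hypotheses of Theorem \ref{main}. Constants $C$ may depend on $(X,g)$, $\D$ and $p$, and may change from line to line. For $t>0$ we write $\D_t=\{\rho\le t\}$ and $\Sigma_t=\{\rho=t\}$. Bishop's volume comparison gives
\begin{equation}\label{volume}
\Vol(\D_t)\le Ce^{(n-1)t}.
\end{equation}
The Weyl tensor satisfies the standard equation $\Delta W+2(n-1)W=W*W$, whose right-hand side is a universal quadratic expression in $W$ (see e.g.\ \cite[Lemma 4.4]{BG}). Hence, for some $c=c(n)>0$,
\begin{equation}\label{bochner}
\tfrac12\Delta|W|^2\ge|\nabla W|^2-2(n-1)|W|^2-c|W|^3 .
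\end{equation}

Outside $\D$ we use orthonormal frames with $e_0=\nabla\rho$. Greek indices run over $0,\dots,n-1$, Latin indices run over $1,\dots,n-1$, and repeated indices are summed. The squared norm of a tensor is the sum of the squares of all its components. Let $S$ be the shape operator of $\Sigma_t$, that is, the restriction of $\nabla^2\rho$ to $T\Sigma_t$. Writing a prime for $\nabla_{e_0}$, we have the Riccati equation
\begin{equation}\label{riccati}
S'+S^2=I-E,\qquad E_{ij}=W_{0i0j}.
\end{equation}
The right-hand side is positive definite because the sectional curvature is negative.

\begin{lem}\label{bounded}
The operator $S$ is positive definite, the curvature of $X$ is bounded, and the injectivity radius of $X$ is positive.
\end{lem}

\begin{proof}
We have $S>0$ on $\partial\D$. If $S$ first acquired a null vector $e$ at some point of a normal ray, then $\langle S'e,e\rangle\le0$ there, contradicting \eqref{riccati}. Thus $S>0$. Consequently $\rho$ has no positive interior maximum along a nonconstant geodesic $\gamma$: at such a point $\dot\gamma\perp\nabla\rho$, and $(\rho\circ\gamma)''=\langle S\dot\gamma,\dot\gamma\rangle>0$.

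Outside $\D$, each sectional curvature is one of $n-1$ negative numbers with sum $-(n-1)$. So the curvature is bounded.

Fix $0<r<\min\{1,\min_{\D_1}\inj\}$. Suppose that the closed set $\{\inj\le r\}$ is nonempty, and let $x$ minimize $\rho$ on it. Then $\rho(x)>1$, so the curvature is negative on $B_1(x)$ and no geodesic from $x$ has a conjugate point before length $1$. By Klingenberg's lemma there is a geodesic loop at $x$ of length $2\inj(x)\le 2r$. Its midpoint $y$ is joined to $x$ by two distinct geodesics of length at most $r$. Hence $\inj(y)\le r$, and so $\rho(y)\ge\rho(x)$. Therefore $\rho$ has a positive interior maximum along the loop, which is impossible.
\end{proof}

The next lemma converts integral smallness of $W$ into pointwise smallness of $W$ and of $S-I$. The exponents in it need not be sharp.

\begin{lem}\label{local}
For all $q>1$, $x\in X$ and $t>0$,
\begin{align}
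|W(x)|^{2q}&\le C_q\int_{B_1(x)}|W|^q,\label{mean}\\
\sup_{\Sigma_t}|S-I|^2&\le Ce^{-t}+\int_0^te^{s-t}\sup_{\Sigma_s}|W|^2\,ds.\label{shape}
\end{align}
In particular, $W\to0$ and $S-I\to0$ uniformly as $\rho\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{bounded} and Rauch's theorem, $g$ is uniformly equivalent to the Euclidean metric in normal coordinates on balls of a fixed radius less than $1$. Since $W$ is bounded, \eqref{bochner} gives $\Delta|W|^2\ge-C|W|^2$. In these coordinates this is a uniformly elliptic inequality in divergence form with bounded coefficients. The local maximum principle \cite[Theorem 8.17]{GT} bounds a nonnegative subsolution at the center of a ball by a constant times its $L^q$ norm on the ball. Thus $|W(x)|^{2q}\le C_q\int_{B_1(x)}|W|^{2q}$, and \eqref{mean} follows because $W$ is bounded.

By \eqref{riccati}, $Z=S-I$ satisfies $Z'=-Z-SZ-E$. As $S>0$,
\[
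(|Z|^2)'=-2|Z|^2-2\tr(SZ^2)-2\langle E,Z\rangle\le-|Z|^2+|W|^2 .
\]
Integration along the normal rays gives \eqref{shape}. For the last assertion, use \eqref{mean} with $q=p$ and then \eqref{shape}.
\end{proof}

We now come to the main identity. Define
\[
P=W_{ij\mu\nu}W_{ij\mu\nu},\qquad N=2W_{0j\mu\nu}W_{0j\mu\nu},\qquad F(t)=\int_{\Sigma_t}(P-N).
\]
Then $P,N\ge0$ and $P+N=|W|^2$.

\begin{lem}\label{flux}
We have
\[
F'(t)=\int_{\Sigma_t}\Big[(n-5)P+(n-3)N+O\big(|S-I|\,|W|^2\big)\Big].
\]
\end{lem}

\begin{proof}
Since $\mathbf K$ is parallel, $W$ satisfies the second Bianchi identity. Since $W$ is trace-free, contracting that identity gives $\nabla_\alpha W_{\alpha\gamma\mu\nu}=0$. Therefore
\begin{align*}
\nabla_\alpha(W_{\alpha\gamma\mu\nu}W_{\beta\gamma\mu\nu})
&=\tfrac12W_{\alpha\gamma\mu\nu}\big(\nabla_\alpha W_{\beta\gamma\mu\nu}+\nabla_\gamma W_{\alpha\beta\mu\nu}\big)\\
&=\tfrac12W_{\alpha\gamma\mu\nu}\nabla_\beta W_{\alpha\gamma\mu\nu}=\tfrac14\nabla_\beta|W|^2 .
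\end{align*}
So the symmetric tensor
\[
T_{\alpha\beta}=|W|^2g_{\alpha\beta}-4W_{\alpha\gamma\mu\nu}W_{\beta\gamma\mu\nu}
\]
is divergence-free. It has $T_{00}=P-N$ and $\tr T=(n-4)(P+N)$, whence
\[
T_{ii}=(n-5)P+(n-3)N.
\]
The divergence theorem for the field $T(\nabla\rho,\cdot)$ between two level sets gives $F'(t)=\int_{\Sigma_t}T_{ij}S_{ij}$. Now write $S=I+(S-I)$ and use $|T|\le C|W|^2$.
\end{proof}

\begin{prop}\label{integral}
For all $t>0$,
\begin{equation}\label{tail}
\int_{X\setminus\D_t}|W|^2\le Ce^{-2t}.
\end{equation}
Moreover, outside $\D$,
\begin{equation}\label{rough}
|W|+|S-I|\le Ce^{-\rho/3}.
\end{equation}
\end{prop}

\begin{proof}
As $W$ is bounded and $n\ge6$, we may increase $p$ so that $2<p<\frac{n-1}{2}$. H\"older's inequality and \eqref{volume} give
\begin{equation}\label{growth}
\int_{\D_t}|W|^2\le Ce^{bt},\qquad b=(n-1)\Big(1-\frac2p\Big)\in(0,n-5).
\end{equation}
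Fix $a\in(b,n-5)$. Since $S-I\to0$ and $n-3>2$, Lemma \ref{flux} provides $t_0$ such that
\begin{equation}\label{ode}
F'(t)\ge\int_{\Sigma_t}(aP+2N)\ge\max\{aF(t),-2F(t)\}\qquad\text{for }t\ge t_0.
\end{equation}
If $F(t_1)>0$ for some $t_1\ge t_0$, then $\int_{\Sigma_t}|W|^2\ge F(t)\ge F(t_1)e^{a(t-t_1)}$ for all $t\ge t_1$, contradicting \eqref{growth}. Hence $F\le0$ on $[t_0,\infty)$. By \eqref{ode}, $e^{2t}F(t)$ is nondecreasing there, so $-F(t)\le Ce^{-2t}$. Integrating the first inequality of \eqref{ode}, we obtain for $s>t\ge t_0$
\[
\min\{a,2\}\int_{\D_s\setminus\D_t}|W|^2\le F(s)-F(t)\le Ce^{-2t}.
\]
Letting $s\to\infty$ proves \eqref{tail}.

Now \eqref{mean} with $q=2$ gives $|W|^2\le Ce^{-\rho}$, and \eqref{shape} gives $|S-I|^2\le C(1+\rho)e^{-\rho}$. These imply \eqref{rough}.
\end{proof}

\section{Pointwise estimate for the Weyl tensor}\label{secPointwise}

We use the refined Kato inequality of \cite{BKN} (see also the introduction of \cite{CGH}), a pointwise algebraic consequence of the Bianchi identity. It states that on any Einstein $n$-manifold, wherever $W\ne0$,
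\begin{equation}\label{kato}
|\nabla W|^2\ge\frac{n+1}{n-1}\,\big|\nabla|W|\big|^2 .
\end{equation}
With $c$ as in \eqref{bochner}, set
\begin{gather*}
L=\Delta+2(n-3)+c|W|,\qquad \kappa=\frac{n-3}{n-1},\\
u=|W|^\kappa,\qquad \varphi=e^{-(n-3)\rho}\big(1-e^{-\rho/4}\big).
\end{gather*}

\begin{lem}\label{barrier}
We have $Lu\ge0$ wherever $W\ne0$. There is $R>0$ such that $L\varphi<0$ on $\{\rho\ge R\}$.
\end{lem}

\begin{proof}
Put $w=|W|$. By \eqref{bochner} and \eqref{kato},
\[
w\Delta w\ge\tfrac{2}{n-1}|\nabla w|^2-2(n-1)w^2-cw^3 .
\]
Since $\kappa-1=-\frac2{n-1}$ and $\kappa<1$, it follows that
\[
\Delta u=\kappa w^{\kappa-2}\Big(w\Delta w-\tfrac2{n-1}|\nabla w|^2\Big)\ge-\big(2(n-3)+cw\big)u .
\]

By \eqref{rough}, both $|W|$ and $\Delta\rho-(n-1)=\tr(S-I)$ are $O(e^{-\rho/3})$. So for each fixed $s$,
\[
Le^{-s\rho}=\big[(s-2)(s-n+3)+O(e^{-\rho/3})\big]e^{-s\rho}.
\]
Taking $s=n-3$ and $s=n-\frac{11}{4}$ and subtracting, we get
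\[
L\varphi=-\Big[\tfrac14\big(n-\tfrac{19}{4}\big)+O(e^{-\rho/12})\Big]e^{-(n-\frac{11}{4})\rho},
\]
which is negative for large $\rho$.
\end{proof}

We now use $\varphi$ both as a barrier and as a test function.

\begin{proof}[Proof of the estimate \eqref{decay}]
Choose $A>0$ with $u<A\varphi$ on $\Sigma_R$, and let $v=(u-A\varphi)_+$ on $\{\rho>R\}$. The function $v$ is continuous and satisfies $0\le v\le u$. It vanishes near $\Sigma_R$ and, since $\varphi>0$, near every zero of $W$. Where $W\ne0$, the function $u-A\varphi$ is smooth and $L(u-A\varphi)\ge0$ by Lemma \ref{barrier}. Recall that $\Delta f_+\ge\mathbf 1_{\{f>0\}}\Delta f$ as distributions for every smooth $f$, as one sees by approximating $s\mapsto s_+$ by smooth convex functions. Hence $Lv\ge0$ as a distribution on $\{\rho>R\}$.

Let $\chi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $t>R$ put $\varphi_t=\chi(\rho-t)\varphi$ and $\Omega_t=\D_{t+1}\setminus\D_t$. Because $v$ vanishes near $\Sigma_R$, we may test against $\varphi_t$, which gives $\int_{\{\rho>R\}} v\,L\varphi_t\ge0$. On $\D_t\setminus\D_R$ we have $L\varphi_t=L\varphi<0$. On $\Omega_t$ we have $|L\varphi_t|\le Ce^{-(n-3)t}$, since $\Delta\rho$ and $W$ are bounded. Thus
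\begin{equation}\label{test}
\int_{\D_t\setminus\D_R}v\,|L\varphi|\le Ce^{-(n-3)t}\int_{\Omega_t}u .
\end{equation}
By H\"older's inequality, \eqref{tail} and \eqref{volume},
\[
\int_{\Omega_t}u\le\Big(\int_{\Omega_t}|W|^2\Big)^{\kappa/2}\Vol(\Omega_t)^{1-\kappa/2}\le Ce^{(\frac{n+1}{2}-\kappa)t}.
\]
So the right-hand side of \eqref{test} is at most $Ce^{(\frac{7-n}{2}-\kappa)t}$. The number $\frac{7-n}{2}-\kappa$ is negative for $n\ge7$, and equals $-\frac1{10}$ for $n=6$. Letting $t\to\infty$ yields $v\equiv0$. This means that
\[
|W|^{\frac{n-3}{n-1}}\le A\varphi\le Ae^{-(n-3)\rho}\qquad\text{on }\{\rho>R\}.
\]
Since $\D_R$ is compact, \eqref{decay} follows.
\end{proof}

\section{Sharpness and an application}\label{secApp}

To complete the proof of Theorem \ref{main}, we show that the exponent cannot be increased. We use the toral black hole metric, whose curvature decay is well known; see Anderson \cite[\S2.2]{An}.

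\begin{prop}\label{example}
For every $n\ge4$ there is a complete metric on $\mathbb R^2\times\mathbb T^{n-2}$ with $\Ric=-(n-1)g$ and with an essential set, such that $W\in L^p$ for all $p>1$ and
\[
C^{-1}e^{-(n-1)\rho}\le|W|\le Ce^{-(n-1)\rho}.
\]
\end{prop}

\begin{proof}
Let $h$ be a flat metric on $\mathbb T^{n-2}$. For $r\ge1$ and $\theta\in\mathbb R/\frac{4\pi}{n-1}\mathbb Z$, set
\[
g=\frac{dr^2}{V}+V\,d\theta^2+r^2h,\qquad V(r)=r^2-r^{3-n}.
\]
We have $V(1)=0$, and the period of $\theta$ is $4\pi/V'(1)$. So the $\theta$-circles close up smoothly at $r=1$, and $g$ is a metric on $\mathbb R^2\times\mathbb T^{n-2}$. It is complete because $\int^\infty V^{-1/2}dr=\infty$.

Let $y^k$ be Euclidean coordinates on the torus. The coordinate planes diagonalize the curvature operator of this warped product, and for $k\ne l$
\begin{align*}
\sec(\partial_r,\partial_\theta)&=-\frac{V''}{2}=-1+\frac{(n-2)(n-3)}{2}\,r^{1-n},\\
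\sec(\partial_r,\partial_k)=\sec(\partial_\theta,\partial_k)&=-\frac{V'}{2r}=-1-\frac{n-3}{2}\,r^{1-n},\\
\sec(\partial_k,\partial_l)&=-\frac{V}{r^2}=-1+r^{1-n}.
\end{align*}
Summing, we find $\Ric=-(n-1)g$ and
\[
|W|^2=(n-1)(n-2)^2(n-3)\,r^{2-2n}.
\]
The volume element is $r^{n-2}\,dr\,d\theta\,dy$, so $W\in L^p$ for every $p>1$.

Choose $r_0>1$ so large that all sectional curvatures are negative for $r\ge r_0$, and let $\D=\{r\le r_0\}$. For $r>1$, the level sets of $r$ have principal curvatures $V'/(2\sqrt V)$ and $\sqrt V/r$, which are positive. So $\partial\D$ is strictly convex. For the same reason, $r$ has no interior maximum larger than $r_0$ along a nonconstant geodesic, so every geodesic segment with endpoints in $\D$ stays in $\D$. Hence $\D$ is an essential set. Outside $\D$ we have $\rho=\int_{r_0}^rV(s)^{-1/2}ds=\log r+O(1)$, which gives the two-sided bound.
\end{proof}

\begin{rem}
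The exponent $n+1$ enters \cite{GJS} through Lemma 3.2 there. That lemma asserts that a conformally compact Einstein $n$-manifold with conformally flat infinity has $|W|=O(x^{n+1})$, where $x$ is a defining function. In the example, with $x=1/r$,
\[
x^2g=\frac{dx^2}{1-x^{n-1}}+(1-x^{n-1})\,d\theta^2+h
\]
is smooth up to $x=0$ and induces a flat metric there. Yet $|W|$ is a nonzero multiple of $x^{n-1}$. The reason is that the undetermined term of order $x^{n-1}$ in the Fefferman--Graham expansion contributes to $|W|_g$ at that same order.
\end{rem}

The rigidity theorem \cite[Theorem 4.1]{GJS} requires only a decay exponent larger than $2$. It is therefore unaffected by the correction, and it extends to $n=6$.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, if $X$ is simply connected at infinity, then $(X,g)$ is isometric to $\mathbb H^n$.
\end{cor}

\begin{proof}
As in \cite{GJS}, we apply \cite[Theorem 1.6]{HQS}. It states that a complete manifold of dimension $n\ge5$ with $\Ric\ge-(n-1)g$, which has an essential set, is simply connected at infinity, and satisfies $|\Rm-\mathbf K|\le Ce^{-a\rho}$ for some $a>2$, is hyperbolic space. Theorem \ref{main} provides $a=n-1$.
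\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. \textbf{73} (2006); arXiv:math/0303260.

\bibitem{BG} E. Bahuaud and R. Gicquaud, \emph{Conformal compactification of asymptotically locally hyperbolic metrics}, J. Geom. Anal. \textbf{21} (2011); arXiv:0811.4184.

\bibitem{BM} E. Bahuaud and T. Marsh, \emph{H\"older compactification for some manifolds with pinched negative curvature near infinity}, Canad. J. Math. \textbf{60} (2008); arXiv:math/0601503.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000); arXiv:math/9909116.

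\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

\bibitem{DL} Y. Dong and H. Lin, \emph{Monotonicity formulae, vanishing theorems and some geometric applications}, arXiv:1203.5411.

\bibitem{DLW} Y. Dong, H. Lin and S. W. Wei, \emph{$L^2$ curvature pinching theorems and vanishing theorems on complete Riemannian manifolds}, arXiv:1604.04862.

\bibitem{DX} H. Donnelly and F. Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

\bibitem{GJS} R. Gicquaud, D. Ji and Y. Shi, \emph{On the asymptotic behavior of Einstein manifolds with an integral bound on the Weyl curvature}, arXiv:1210.1005.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

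\bibitem{HQS} X. Hu, J. Qing and Y. Shi, \emph{Regularity and rigidity of asymptotically hyperbolic manifolds}, Adv. Math. \textbf{230} (2012); arXiv:0910.2060.

\bibitem{Pr} P. Price, \emph{A monotonicity formula for Yang--Mills fields}, Manuscripta Math. \textbf{43} (1983), 131--166.

\end{thebibliography}

\end{document}
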